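# Wave operators for $(-\Delta)^m+V$ in low even dimensions, without threshold expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Soffer, Wu and Yao determined the $L^p$ ranges of the wave operators for $(-\Delta)^m+V$ in even dimensions $n\le 4m$, for every kind of zero-energy singularity. We give a short proof of their boundedness and unboundedness theorems that computes no expansion of the perturbed resolvent. Self-adjointness gives one bound at imaginary energies, and Cramer's rule carries it to real energies. The proof needs less decay of $V$, and it shows that boundedness fails at the critical exponents they left open.

## 1. Results

Let $m\ge1$ and let $n$ be even, $2\le n\le 4m$. Put $H_0=(-\Delta)^m$ and $H=H_0+V$ on $\mathbb R^n$. Throughout, $V$ is real, $|V(x)|\lesssim\langle x\rangle^{-\beta}$, and $H$ has no positive eigenvalues. The wave operators are $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$.

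With $L^2_s=\langle x\rangle^{-s}L^2$, define
$$\mathcal N_a=\{\psi:\ H\psi=0,\ \ \psi\in L^2_s\text{ for all }s<a-\tfrac n2\}.$$
Roughly, these are the zero-energy solutions of size $O(|x|^{-a})$. Put
$$\alpha_k=\max(\tfrac n2-m,\ n-2m)+k-1\qquad(k\ge1),$$
and define $m_n$ by $\alpha_{m_n}=n/2$.

### Previous results

In the terminology of Cheng, Soffer, Wu and Yao [CSWY], zero is a resonance of kind $k\in[1,m_n]$ if $\mathcal N_{\alpha_k}\ne0=\mathcal N_{\alpha_k+1}$. (For $k=1$ and $n\le2m$ they add a condition that we will not need.) Kind $m_n+1$ means that zero is an eigenvalue. Kind $0$, the regular case, means none of these.

They assume $\beta>4m-n+4k+6$ if $n\le 2m$, and $\beta>n+4k+5$ if $n>2m$. For $n=4m$ they also assume a smoothness condition, discussed below. Their main theorems state the following.

- If $k=0$ or $\alpha_k\le0$, then $W_\pm$ are bounded on $L^p$ for $1<p<\infty$.
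- If $0<\alpha_k<n/2$, they are bounded for $1<p<n/\alpha_k$ and unbounded for $p>n/\alpha_k$.
- If $k\ge m_n$, they are bounded for $1<p\le2$. They are unbounded for $p>2$ if $k=m_n$ or $\mathcal N_{n/2}\not\subset L^2$.

Earlier work treated $m=1$ [Y1, Y2, Y3, Y4, EGG1], the case $(m,n)=(2,4)$ [GY], and $n>2m$ without resonances [EG, EGL]. See [CSWY2] for odd $n$, and [CMY] for $m=1$ and $p=1,\infty$.

To my knowledge, [CSWY] contains the only proof of the general theorem. It expands the inverse of the Birman–Schwinger operator using a chain of projections and nested Feshbach inversions. It then estimates the resulting oscillatory kernels case by case. Unboundedness is derived from lower bounds on time decay, which need further terms of the expansion.

### The theorem

**Theorem.** *Let $\alpha$ be an integer with $\alpha_1\le\alpha\le n/2$. Put $\ell=\alpha+2m-n$ and assume $\beta>n+4\ell+3$. If $\alpha<n/2$, assume $\mathcal N_{\alpha+1}=0$.*

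*(a) $W_\pm$ are bounded on $L^p$ if $1<p<\infty$ and $n/p>\alpha$.*

*(b) If $\alpha=n-2m>0$ and $\mathcal N_\alpha=0$, they are bounded for all $1<p<\infty$.*

*(c) If $\alpha>0$ and $\mathcal N_\alpha\ne\mathcal N_{\alpha+1}$, they are unbounded for $n/\alpha\le p\le\infty$, $p\neq2$.*

*When $n=4m$, we assume in (a) and (b) that for some $\delta\in[0,1]$,*
$$\widehat V\in W^{1,q_\delta}(\mathbb R^n),\qquad q_\delta=\frac{4m-1-\delta}{2m-\delta},\qquad \delta<\frac{2(n-1)}{\max(p,p')}.\tag{S}$$

Together with the trivial case $p=2$, this contains the three statements above.

- For $k\ge1$, take $\alpha=\min(\alpha_k,n/2)$.
- For $k=0$, take $\alpha=\alpha_1$. In this case $\mathcal N_{n/2+1}=0$, since it is contained in $L^2$. Downward induction through the kinds gives $\mathcal N_{\alpha_1+1}=0$, and also $\mathcal N_{\alpha_1}=0$ if $n>2m$. Use (a) if $n\le2m$ and (b) otherwise.

In every case our condition on $\beta$ is weaker than that of [CSWY].

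For $n=4m$, [CSWY] assumes $\mathcal F(\langle x\rangle^{1+\sigma}V)\in L^{q_\delta}$, with a suitable $\sigma>1$ and "a sufficiently small $\delta>0$". This implies $\widehat V\in W^{1,q_\delta}$, and (S) specifies how small $\delta$ should be. The smallness depends on $p$, and it has to: the Appendix shows that no fixed $\delta>0$ works for all $p$. (The exponent is printed in the same form in [EG]. The proof there uses an exponent below $q_0$, and that hypothesis gives (S) with $\delta=0$ for every $p$.)

### What is new

The main contribution is the proof. One estimate, Proposition 2, replaces all threshold expansions. One explicit family of Mellin multipliers replaces the low-energy kernel estimates. Unboundedness follows from the identity $W^*\psi=0$ for a resonance $\psi$.

The theorem also goes beyond [CSWY] in three ways:

- it includes the endpoint $p=n/\alpha$ in (c);
- it assumes less decay of $V$;
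- it needs no smoothness when $\max(p,p')<2(n-1)$, because (S) then holds automatically with $\delta=1$.

Several ideas are borrowed. Writing a wave operator as a superposition of multipliers and one singular operator is Yajima's method [Y2, Y4, GY]. The use of dilations and Mellin multipliers appears in [KR, MSZ]. That low-energy resolvents are quotients of series in $\lambda$ and $\log\lambda$ goes back to Vainberg [V]; see also [MS, CD]. The reflection formula in Section 5 is from [Y1], and was adapted to $m>1$ in [EG]. No result of [CSWY], and no earlier bound for wave operators on $L^p$ with $p\ne2$, is used.

## 2. Preliminaries

We may assume $V\neq0$. Since $W_+f=\overline{W_-\bar f}$, we treat only $W=W_-$. Write $V=Uv^2$ with $v=|V|^{1/2}$ and $U(x)=\pm1$. Put
$$N=\tfrac n2+1,\qquad \theta=2\ell+\tfrac32,\qquad e_\xi(x)=e^{ix\cdot\xi}.$$
The hypotheses give $\ell\ge0$, $\ 2m-n\le2\ell\le4m-n$, and $\langle x\rangle^\theta v\in L^2$. We identify a convolution operator with its kernel.

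A Banach-space-valued function $F$ on $(0,2]$ belongs to $S^a$ if it is $C^N$ and $\|F^{(j)}(\lambda)\|\lesssim\lambda^{a-j}$ for $j\le N$. For operators we use the operator norm. We write $S^a_{\rm HS}$ when the Hilbert–Schmidt norm is meant.

Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\varphi(\lambda)=\chi(\lambda)-\chi(2\lambda)$ and $\varphi_\Lambda=\varphi(\cdot/\Lambda)$.

### The free resolvent

In the sector $0\le\arg\lambda\le\pi/2m$, let $R_0(\lambda)=(H_0-\lambda^{2m})^{-1}$. For $\lambda>0$, let $R_0^\pm(\lambda)$ be the boundary values at $\lambda^{2m}\pm i0$, with $R_0=R_0^+$. Partial fractions give
$$R_0(\lambda)=\frac1{m\lambda^{2m}}\sum_{k=0}^{m-1}\lambda_k^2(-\Delta-\lambda_k^2)^{-1},\qquad\lambda_k=e^{i\pi k/m}\lambda .$$
By the series and asymptotics of Hankel functions [AS, Ch. 9; FSWY], the kernel is $\lambda^{n-2m}g(\lambda|x|)$, where
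$$g(z)=c_0z^{2m-n}+\sum_{j\ge0}(a_j+b_j\log z)z^{2j},\qquad |(z\partial_z)^j(e^{-iz}g(z))|\lesssim_j z^{-\frac{n-1}2}\quad(z\ge1).\tag{1}$$
Here $c_0=0$ if $n\le2m$, and $b_j=0$ unless $2m$ divides $n+2j$. The function $g$ is bounded for $|z|\ge1$ in the sector.

Truncating the series at $j=\ell$ gives
$$R_0(\lambda)=G_0+\lambda^{2m}G_1+P(\lambda)+E(\lambda),\qquad P(\lambda,x)=\sum_{j\le\ell}(a_j+b_j\log\lambda)\lambda^{n-2m+2j}|x|^{2j}.\tag{2}$$
The term $G_0$ is the real fundamental solution of $H_0$. It equals $c|x|^{2m-n}$ if $n>2m$ and $c|x|^{2m-n}\log|x|$ otherwise. The term $G_1=c'|x|^{4m-n}\log|x|$ is present only if $2\ell=4m-n$. By (1),
$$|\partial_\lambda^jE(\lambda,x)|\lesssim|\lambda|^{n-2m+\theta-j}|x|^\theta.\tag{3}$$
This holds for $j\le N$ when $\lambda>0$, because $N-\frac{n-1}2\le\theta$. It holds for $j=0$ throughout the sector. In particular, $vEv\in S^{n-2m+\theta}_{\rm HS}$.

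Put $G_{\rm loc}=G_01_{|x|<1}$. It lies in $L^r$ for $1\le r<2$, so $|G_{\rm loc}|*|G_{\rm loc}|\in L^2$. Also $|G_0-G_{\rm loc}|\lesssim\langle x\rangle^\theta$. Hence $v|G_0|v$ is bounded on $L^2$ and its square is Hilbert–Schmidt. It follows that the self-adjoint operator $vG_0v$ is compact. The operator $vG_1v$ is Hilbert–Schmidt.

### Scattering theory

We use the following standard facts [A, K, FSWY]. For $\lambda\ge c>0$ and $s>j+\frac12$, the free resolvent is $C^j$ as a map $L^2_s\to L^2_{-s}$, and
$$\|\partial_\lambda^jR_0^\pm(\lambda)\|_{L^2_s\to L^2_{-s}}\lesssim\lambda^{1-2m}.\tag{4}$$
The operator $M(\lambda)=U+vR_0(\lambda)v$ is invertible on $L^2$ for every $\lambda>0$. For nonreal $\lambda$ in the sector, it is invertible exactly when $\lambda^{2m}$ is not an eigenvalue of $H$.

We have $HW=WH_0$ and $WW^*=1-P_{\rm pp}$, where $P_{\rm pp}$ projects onto the closed span of the eigenfunctions of $H$. Finally, $1-W=\Omega[T]$, where
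$$\Omega[\Theta]=\frac m{\pi i}\int_0^\infty\lambda^{2m-1}R_0^+\,\Theta(\lambda)\,(R_0^+-R_0^-)\,d\lambda,\qquad T=vM^{-1}v=V-VR^+V.$$
Here $R^+=R_0^+-R_0^+TR_0^+$ is the boundary value of the resolvent of $H$.

We say that $A$ has *Fourier kernel* $k$ if $\widehat{Af}(\xi)=(2\pi)^{-n}\int k(\xi,\eta)\hat f(\eta)\,d\eta$. Such identities are tested on $\mathcal D=\{f:\hat f\in C_c^\infty(\mathbb R^n\setminus0)\}$, which is dense in $L^p$ for $1<p<\infty$. The Fourier kernel of $\Omega[\Theta]$ is
$$\frac{\langle\Theta(|\eta|)e_\eta,e_\xi\rangle}{|\xi|^{2m}-|\eta|^{2m}-i0}.\tag{5}$$

We also need the multipole expansion.

**Lemma 1.** *Let $h\in L^2_{\beta/2}$ and $2\le p<\infty$. Then $G_0h\in L^p_{\rm loc}$, and for $\rho\ge2$,*
$$\Big\|G_0h-\sum_{|\gamma|\le\ell}\frac{(-1)^{|\gamma|}}{\gamma!}\Big(\int y^\gamma h\,dy\Big)\partial^\gamma G_0\Big\|_{L^p(\rho\le|x|\le2\rho)}\lesssim\rho^{\,n/p-\alpha-1}\log\rho .$$

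*Proof.* We have $\langle y\rangle^\theta h\in L^1$, $\ \theta>\max(\ell+1,2m-n)$, and $2m-n-\ell-1=-\alpha-1$. Split $h$ at $|y|=\rho/2$ and at $|y|=4\rho$.

For the inner part, Taylor's formula for $G_0(x-y)$ has pointwise error $O(\rho^{-\alpha-1}\log\rho)$. Replacing the moments of this part by those of $h$ costs $O(\rho^{2m-n-\theta}\log\rho)$. The outer part also contributes $O(\rho^{2m-n-\theta}\log\rho)$ pointwise.

For the middle part, Young's inequality with $\frac1r=\frac12+\frac1p$ gives the $L^p$ bound
$$C\|G_0\|_{L^r(|x|<6\rho)}\,\rho^{-\beta/2}\lesssim\rho^{n/p+2m-n-\theta}\log\rho.$$
The middle and outer estimates also give $G_0h\in L^p_{\rm loc}$. ∎

## 3. The threshold estimate

Let $\Gamma$ be the set of multi-indices with $|\gamma|\le\ell$, and write $\mu_\gamma(f)=\int x^\gamma vf\,dx$. Fix $d\in(\ell,\ell+\frac12)$ and put $\nu=n-2m+2d>0$. With $r=|\lambda|$, define $J_r:L^2\to\mathbb C^\Gamma\oplus L^2$ and $Z(\lambda)$ by
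$$J_rf=\big((r^{|\gamma|}\mu_\gamma(f))_{\gamma\in\Gamma},\ r^df\big),\qquad Z(\lambda)=r^{n-2m}J_rM(\lambda)^{-1}J_r^* .$$
Thus $J_rf$ records the Taylor coefficients of $\widehat{vf}(r\xi)$, together with a bound for the remainder. The $L^2\to L^2$ block of $Z$ is $r^\nu M^{-1}$.

**Proposition 2.** *We have $Z\in S^0$. Moreover, $M(\lambda)$ is invertible for all small $\lambda\ne0$ in the sector.*

*Proof.* **Step 1: $Z$ is bounded as $r\to0$ on the ray $\lambda^{2m}=ir^{2m}$.**

On this ray $M$ is invertible. If $Z$ is unbounded, then along a sequence $r\to0$ there are $f$ and $y=((y_\gamma),y')$ with
$$Mf=J_r^*y,\qquad\|J_rf\|=r^d,\qquad\|y\|=o(r^{n-2m+d}).$$
In particular $\|f\|_2\le1$. Since $U$ is real,
$$(2\pi)^{-n}\int\frac{r^{2m}\,|\widehat{vf}(\xi)|^2}{|\xi|^{4m}+r^{4m}}\,d\xi=\operatorname{Im}\langle Mf,f\rangle=\operatorname{Im}\langle y,J_rf\rangle=o(r^\nu).\tag{6}$$
Restricting to $|\xi|\le r$ gives $\|\widehat{vf}(r\,\cdot)\|_{L^2(|\xi|\le1)}=o(r^d)$. This function differs from its Taylor polynomial of degree $\ell$ by $O(r^{\ell+1})$. Hence
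$$\mu_\gamma(f)=o(r^{d-|\gamma|})\quad(\gamma\in\Gamma),\qquad\text{and so}\quad\|f\|_2\to1.\tag{7}$$
For $\ell<|\gamma|\le2\ell$, the bound $\mu_\gamma(f)=O(r^{d-|\gamma|})$ is trivial.

By (2), (3) and $r^d\|y'\|=o(r^\nu)$, we have
$$Uf+vG_0vf+vq\to0\ \text{ in }L^2,\qquad\text{where } q=P(\lambda)vf-\sum_{\gamma\in\Gamma}r^{|\gamma|}y_\gamma x^\gamma .$$
Here $q$ is a polynomial of degree at most $2\ell$. By the bounds on the moments and on $y$, its $x^\gamma$ coefficient is $O(r^{n-2m+d+|\gamma|}|\log r|)$. This tends to zero if $|\gamma|\ge-\alpha$, because $n-2m+d>\alpha$.

The sequence $vq$ is bounded in $L^2$, and $\|vq\|_2$ is a norm on these polynomials. Also $vG_0v$ is compact. Along a subsequence we therefore have $q\to q_0$ and $f\to f_0$. The limits satisfy $\|f_0\|_2=1$ and $\deg q_0\le-\alpha-1$, where negative degree means $q_0=0$. Moreover,
$$f_0=Uv\psi,\qquad\text{where }\psi=-G_0vf_0-q_0 .$$

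*Suppose $\alpha<n/2$.* Since $\deg q_0<2m$, we have $H_0\psi=-vf_0=-V\psi$. By (7), the moments of $vf_0$ of order at most $\ell$ vanish. Lemma 1 gives $\psi\in\mathcal N_{\alpha+1}=0$. Thus $f_0=0$, a contradiction.

*Suppose $\alpha=n/2$.* Then $\nu>2m$, so (6) shows that $vf\to0$ in $H^{-2m}$. Hence $vf_0=0$. Since $f_0=Uv\psi$, we again get $f_0=0$.

**Step 2: the remainder $E$ can be removed and restored.**

Let $M_0=M-vEv$, and define $Z_0$ from $M_0$ as $Z$ was defined from $M$. By (3),
$$vEv=r^{n-2m}J_r^*\widetilde EJ_r,\qquad\text{where }\widetilde E=0\oplus r^{-\nu}vEv=O(r^{\theta-2d})=o(1).$$
Suppose one of $M$, $M_0$ is invertible and the corresponding $Z$ or $Z_0$ is bounded. Its inverse is then $O(r^{-\nu})$, while $vEv=o(r^\nu)$. So the other operator is invertible for small $r$. The resolvent identity gives
$$Z=(1+Z_0\widetilde E)^{-1}Z_0,\qquad Z_0=(1-Z\widetilde E)^{-1}Z.\tag{8}$$
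By Step 1, $Z_0$ is therefore defined and bounded on the ray for small $r$.

**Step 3: rotating the ray.**

Let $\mathcal L$ be the class of finite sums $\sum_{b\ge0}F_b(\lambda)(\log\lambda)^b$ whose coefficients are Banach-space-valued and meromorphic at $0$. For a nonzero $F\in\mathcal L$, take the lowest power of $\lambda$ that occurs, and then the highest power of $\log\lambda$ accompanying it. This gives
$$F(\lambda)=\lambda^a(\log\lambda)^b(c+o(1)),\qquad c\ne0,$$
uniformly in $|\arg\lambda|<\pi$. Thus *a quotient of an element of $\mathcal L$ by a nonzero scalar element of $\mathcal L$ has the same order of magnitude on every ray.*

We claim that $M_0^{-1}$ is such a quotient. Let $\Pi$ be the orthogonal projection onto the finite-dimensional kernel of the self-adjoint Fredholm operator $U+vG_0v$. Write $M_0=A+F$, where
$$A=U+vG_0v+\Pi+\lambda^{2m}vG_1v,\qquad F=vP(\lambda)v-\Pi .$$
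Then $A^{-1}$ is holomorphic near $0$. The operator $F$ belongs to $\mathcal L$, and its range lies in a fixed finite-dimensional space $Y$. So $M_0$ is invertible exactly when $\mathfrak d=\det\big((1+FA^{-1})|_Y\big)\neq0$, and then
$$M_0^{-1}=A^{-1}-A^{-1}\big((1+FA^{-1})|_Y\big)^{-1}FA^{-1}.$$
We have $\mathfrak d\in\mathcal L$, and $\mathfrak d\not\equiv0$ by Step 2. Hence $\mathfrak d(\lambda)\neq0$ for all small $\lambda$ with $|\arg\lambda|<\pi$. Cramer's rule gives $\mathfrak d\,M_0^{-1}\in\mathcal L$, which proves the claim.

Each entry of $Z_0$ is a power of $r$ times one of
$$\mu_\gamma(M_0^{-1}x^{\gamma'}v),\qquad\mu_\gamma\circ M_0^{-1},\qquad M_0^{-1}x^{\gamma'}v,\qquad M_0^{-1}.$$
All four are quotients of the above kind. The bound on one ray therefore holds for all small $\lambda$ with $|\arg\lambda|<\pi$. The quotients are holomorphic, so Cauchy's estimates give the $S^0$ bounds for $Z_0$ at small $\lambda>0$.

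Step 2 now shows that $M$ is invertible for small $\lambda$ in the sector. Since $\widetilde E\in S^{\theta-2d}$, formula (8) gives the $S^0$ bounds for $Z$ near $0$. On the rest of $(0,2]$, $M$ is $C^N$ and invertible. ∎

## 4. Low energies

In this section we bound $\Omega[\chi T]$. By the limiting absorption principle, we may replace the denominator in (5) by $|\xi|^{2m}-e^{i\varepsilon}|\eta|^{2m}$ and prove bounds uniform in $0<\varepsilon<1$. This also justifies the changes in the order of integration below.

**Lemma 3.** *Let $1<p<\infty$ and $0<s+n/p'<2m$. The operator $K_s$ with Fourier kernel*
$$k_s(\xi,\eta)=\frac{|\xi|^s\,|\eta|^{2m-n-s}}{|\xi|^{2m}-e^{i\varepsilon}|\eta|^{2m}}$$
*is bounded on $L^p$, uniformly in $\varepsilon$.*

*Proof.* Let $f^\circ$ be the spherical average of $f$, so that $\|f^\circ\|_p\le\|f\|_p$. Substitute $|\eta|=t|\xi|$ and invert the Fourier transform. This gives
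$$K_sf(x)=c\int_0^\infty\frac{t^{2m-s-n}}{1-e^{i\varepsilon}t^{2m}}\,f^\circ(x/t)\,\frac{dt}t .$$
Identify radial $L^p$ functions with $L^p(\mathbb R)$ by $f^\circ\mapsto e^{un/p}f^\circ(e^u)$. Then $K_s$ becomes a convolution on $\mathbb R$. Its multiplier at frequency $\tau$ is a constant times
$$\int_0^\infty\frac{t^{2mz-1}\,dt}{1-e^{i\varepsilon}t^{2m}}=\frac\pi{2m}\,\frac{e^{i(\pi-\varepsilon)z}}{\sin\pi z},\qquad2mz=2m-s-\frac n{p'}-i\tau .$$
Since $0<\operatorname{Re}z<1$, this satisfies Mikhlin's condition uniformly in $\varepsilon$. ∎

For a scalar function $F(\lambda)$, let $\|F\|_*$ be the $L^1(\mathbb R^n)$ norm of the convolution kernel of $(\chi F)(|D|)$. Call an operator family $F(\lambda)$, with kernel $F(\lambda;a,b)$, *good* if $\|F(\cdot\,;a,b)\|_*$ is the kernel of a bounded operator on $L^2$. Multiplication operators are allowed, their kernels being measures on the diagonal.

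**Lemma 4.** *(i) Every family in $S^\epsilon_{\rm HS}$ with $\epsilon>0$ is good.*

*(ii) If $M^{-1}\in S^{-\nu'}$ with $\nu'\ge0$, then $\lambda^{\nu'+\epsilon}M^{-1}$ is good for every $\epsilon>0$.*

*Proof.* (i) Since $N>n/2$, Cauchy–Schwarz, Plancherel and scaling give
$$\|F(\cdot\,;a,b)\|_*\lesssim\sum_{j\le0}\big\|\varphi(|\xi|)F(2^j|\xi|;a,b)\big\|_{H^N(\mathbb R^n_\xi)} .$$
The $j$-th term has $L^2(da\,db)$ norm $O(2^{j\epsilon})$.

(ii) Put $Q=U-UvG_0vU$. Then $M^{-1}-Q=M^{-1}(1-MQ)$, and
$$1-MQ=(vG_0vU)^2-v(\lambda^{2m}G_1+E)vQ-vPvQ .$$
The first two terms lie in $S^0_{\rm HS}$. The last vanishes on a fixed closed subspace of finite codimension. So the restriction of $M^{-1}-Q$ to that subspace lies in $S^{-\nu'}_{\rm HS}$. On its finite-dimensional orthogonal complement, the operator and Hilbert–Schmidt norms are equivalent. Hence $M^{-1}-Q\in S_{\rm HS}^{-\nu'}$, and (i) applies to $\lambda^{\nu'+\epsilon}(M^{-1}-Q)$.

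Finally, $\lambda^{\nu'+\epsilon}Q$ is good, because $\|\lambda^{\nu'+\epsilon}\|_*<\infty$ and $v|G_0|v$ is bounded. ∎

### The low-energy part of (a)

The condition $n/p>\alpha$ says that $\ell+n/p'<2m$. Choose $d\in(\ell,\ell+\frac12)$ with $d+n/p'<2m$. Put $\rho_\gamma(\xi)=(i\xi/|\xi|)^\gamma/\gamma!$, and define $\rho_a$ for $a\in\mathbb R^n\setminus0$ by Taylor's formula:
$$e^{ia\cdot\xi}=\sum_{\gamma\in\Gamma}a^\gamma|\xi|^{|\gamma|}\rho_\gamma(\xi)+|a|^d|\xi|^d\rho_a(\xi).$$
These functions and their conjugates are uniformly bounded $L^p$ multipliers. For $\rho_\gamma$ this is Mikhlin's theorem. For $\rho_a$, rotate and dilate to $a=(1,0,\dots,0)$. Near the origin, $\rho_a$ is $|\xi|^{-d}\xi_1^{\ell+1}$ times a smooth function. Away from it, $\rho_a$ is $e^{i\xi_1}|\xi|^{-d}$ plus homogeneous terms of negative degree. Mikhlin's theorem applies to each piece, after removing the translation $e^{i\xi_1}$.

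Regard $\mathbb C^\Gamma\oplus L^2$ as $L^2(X)$, where $X=\Gamma\sqcup\mathbb R^n$. Define
$$s(\gamma)=|\gamma|,\ \ w(\gamma)=1\quad\text{on }\Gamma;\qquad s(a)=d,\ \ w(a)=|a|^dv(a)\quad\text{on }\mathbb R^n.$$
Then $w\in L^2(X)$. Taylor's formula says that $ve_\xi=J_\lambda^*y$, where $y(a)=(|\xi|/\lambda)^{s(a)}w(a)\rho_a(\xi)$. With $\lambda=|\eta|$, we obtain
$$\langle T(\lambda)e_\eta,e_\xi\rangle=\lambda^{2m-n}\iint_{X\times X}w(a)w(b)\,\overline{\rho_a(\xi)}\,\Big(\frac{|\xi|}\lambda\Big)^{s(a)}Z(\lambda;a,b)\,\rho_b(\eta)\,da\,db .$$
By (5), this means
$$\Omega[\chi T]=\iint_{X\times X}w(a)w(b)\ \bar\rho_a(D)\ K_{s(a)}\ (\chi Z)(|D|;a,b)\ \rho_b(D)\ da\,db.\tag{9}$$

Only finitely many operators $K_{s(a)}$ occur, and all are bounded on $L^p$ by Lemma 3. The finitely many terms with $a,b\in\Gamma$ are bounded by Proposition 2 and Mikhlin's theorem.

For the other three blocks of $Z$, apply Proposition 2 with some $d'\in(\ell,d)$ in place of $d$. The two off-diagonal blocks then lie in $S^{d-d'}$. They lie in $S^{d-d'}_{\rm HS}$ because $\Gamma$ is finite. The last block is $\lambda^\nu M^{-1}$, and $M^{-1}\in S^{-\nu'}$ with $\nu'=n-2m+2d'\in(0,\nu)$. By Lemma 4, all three blocks are good. Since $w\in L^2(X)$, Minkowski's inequality bounds (9) on $L^p$. ∎

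### The low-energy part of (b)

Here $\ell=0$, and it remains to treat $p>2$. If $(U+vG_0v)f=0$, then $f=Uv\psi$ with $\psi=-G_0vf$. Lemma 1 gives $\psi\in\mathcal N_{n-2m}=0$. So $U+vG_0v$ is invertible. By (2), $M-U-vG_0v\in S^1$, and hence $M^{-1}\in S^0$.

Fix $0<\epsilon<\min(1,n/p)$. By Lemma 4, the families $\lambda^\epsilon M^{-1}$ and $F=\lambda^\epsilon(1+\lambda^{2m})M^{-1}$ are good. The identity $R_0^+=(H_0+1)^{-1}\big(1+(1+\lambda^{2m})R_0^+\big)$ gives
$$\Omega[\chi T]=(H_0+1)^{-1}\mathcal V+(H_0+1)^{-1}\Omega[(1+\lambda^{2m})\chi T],$$
where $\mathcal Vf=(2\pi)^{-n}\int(\chi T)(|\eta|)e_\eta\,\hat f(\eta)\,d\eta$.

Put $s=2m-n+\epsilon$. The second term has Fourier kernel
$$\frac{|\xi|^{-s}}{1+|\xi|^{2m}}\iint v(a)v(b)\,e^{-ia\cdot\xi}\,k_s(\xi,\eta)\,(\chi F)(|\eta|;a,b)\,e^{ib\cdot\eta}\,da\,db .$$
The first factor is a Mikhlin multiplier, since $0<-s<2m$. Lemma 3 applies, since $s+n/p'=2m-n/p+\epsilon\in(0,2m)$. So this term is bounded on $L^p$ in the same way as (9).

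For the first term, put $f_1=|D|^{-\epsilon}\chi(|D|/2)f$. The kernel of this multiplier is $O(\langle x\rangle^{\epsilon-n})$ and hence lies in $L^{p'}$. Thus $\|f_1\|_\infty\lesssim\|f\|_p$. Also
$$|\mathcal Vf(a)|\le\|f_1\|_\infty\,v(a)\int\|\lambda^\epsilon M^{-1}(\lambda;a,b)\|_*\,v(b)\,db .$$
So $\mathcal V$ maps $L^p$ to $L^2$. Finally, $(H_0+1)^{-1}$ maps $L^2$ to $L^p$ because $n\le4m$. ∎

## 5. High energies

To finish (a) and (b), we show that $\|\Omega[\varphi_\Lambda T]\|_{p\to p}$ is summable over $\Lambda=2,4,8,\dots$.

**Lemma 5.** *Suppose $\Theta(\lambda)$ is $C^N$, equals its transpose, and satisfies*
$$\|\partial_\lambda^j\Theta(\lambda)\|_{L^2_{j+1-\beta}\to L^2_{\beta-j-1}}\le1\qquad(j\le N,\ \ \Lambda/2\le\lambda\le2\Lambda).$$
*Then $\|\Omega[\varphi_\Lambda\Theta]\|_{2\to2}\lesssim\Lambda^{1-2m}$. For each $1<p<\infty$ there is $\epsilon>0$ such that*
$$\|\Omega[\varphi_\Lambda\Theta]\|_{p\to p}\lesssim\Lambda^{n/2+1-2m-\epsilon}.$$

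*Proof.* It suffices to bound the four operators $B=\int\lambda^{2m-1}\varphi_\Lambda R_0^\pm\Theta R_0^\pm\,d\lambda$, with independent signs. This family is closed under transposition, so we may assume $p\le2$.

*The $L^2$ bound.* Kato's smoothing theorem [RS, Thm. XIII.25] says the following. If $\|A1_I(H_0)A^*\|\le C|I|$ for all intervals $I$, then
$$\int_{\mathbb R}\|A(H_0-t\mp i0)^{-1}f\|_2^2\,dt\lesssim C\|f\|_2^2.$$
By (4), it applies to $A=\langle x\rangle^{-1}1_{|D|>\Lambda/4}$ with $C\lesssim\Lambda^{1-2m}$. On frequencies below $\Lambda/4$, the norm of $R_0^\pm(\lambda)$ is $O(\Lambda^{-2m})$. Hence
$$\int_{\Lambda/2}^{2\Lambda}\|R_0^\pm(\lambda)f\|^2_{L^2_{-1}}\,d\lambda\lesssim\Lambda^{2-4m}\|f\|_2^2 .$$
Cauchy–Schwarz gives $\|B\|_{2\to2}\lesssim\Lambda^{1-2m}$.

*A propagation estimate.* Put $\sigma=\beta-N-1>n/2$. Take $\tilde\varphi\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac12,2]$, and set
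$$A_t=\int e^{it\lambda}\lambda^{2m-1}\tilde\varphi(\lambda/\Lambda)R_0^\pm(\lambda)\,d\lambda.$$
The symbol of $A_t$ has the form $\int e^{it\Lambda u}b_\xi(u)(|\xi|/\Lambda-u\mp i0)^{-1}du$, with $b_\xi$ in a bounded subset of $C_c^\infty$. The Fourier transform of $(u\pm i0)^{-1}$ is bounded, so $\|A_t\|_{2\to2}\lesssim1$. By (1) and $2n$ integrations by parts,
$$|A_t(x)|\lesssim\big(|x|^{-\frac{n-1}2}+|x|^{-\frac n2}\big)\,\big||x|-|t|\big|^{-2n}.$$
So the kernel has $L^1$ norm $O(\langle t\rangle^{(n-1)/2})$ on the set $\big||x|-|t|\big|>1$.

Let $u$ be supported in a unit cube with centre $x_0$. The shell $\big||x-x_0|-|t|\big|\le1+\sqrt n$ has volume $O(\langle t\rangle^{n-1})$. Use Cauchy–Schwarz on this shell and the kernel bound off it. This gives $\|A_tu\|_1\lesssim\langle t\rangle^{(n-1)/2}\|u\|_2$. Summing over cubes, we get for general $u$
$$\|A_tu\|_{L^1\cap L^2}\lesssim\langle t\rangle^{(n-1)/2}\|u\|_{L^2_\sigma}.$$

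Now let $h(\lambda)=\int e^{i\tau\lambda}\check h(\tau)\,d\tau$ be $L^2_\sigma$-valued and supported in $[\Lambda/2,2\Lambda]$. Then
$$\int e^{it\lambda}\lambda^{2m-1}R_0^\pm h\,d\lambda=\int A_{t+\tau}\check h(\tau)\,d\tau.$$
Cauchy–Schwarz and Plancherel in $\tau$, with $N>n/2$, give
$$\Big\|\int e^{it\lambda}\lambda^{2m-1}R_0^\pm(\lambda)h(\lambda)\,d\lambda\Big\|_{L^1\cap L^2}\lesssim\langle t\rangle^{\frac{n-1}2}\,\Lambda^{1/2}\,\|h\|_{C^N(\mathbb R;L^2_\sigma)}.\tag{10}$$

*The $L^1$ bound.* Let $G=G_{\rm loc}$ if $n=4m$, and $G=0$ otherwise. By (1), for $\lambda\ge1$,
$$R_0^\pm(\lambda,x)=G(x)+e^{\pm i\lambda|x|}a^\pm(\lambda,x),\qquad|\partial_\lambda^ja^\pm|\lesssim\lambda^{\frac{n+1}2-2m}|x|^{-\frac{n-1}2}.$$
Split the right-hand resolvent in $B$ accordingly, and write $B=B'+B''$, where $B'$ contains $G$.

The function $B''\delta_y$ is of the form in (10), with $t=\pm|y|$ and
$$h=\varphi_\Lambda\Theta u,\qquad u(\lambda,z)=e^{\pm i\lambda(|z-y|-|y|)}a^\pm(\lambda,z-y).$$
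Each $\lambda$-derivative of $u$ costs at most a factor $\langle z\rangle$. For $j+k\le N$ we therefore have
$$\|\partial_\lambda^j\Theta\,\partial_\lambda^ku\|_{L^2_\sigma}\lesssim\Lambda^{\frac{n+1}2-2m}\,\big\|\langle z\rangle^{-\sigma}|z-y|^{-\frac{n-1}2}\big\|_{L^2_z}\lesssim\Lambda^{\frac{n+1}2-2m}\langle y\rangle^{-\frac{n-1}2}.$$
By (10), $\|B''\|_{1\to1}\lesssim\Lambda^{n/2+1-2m}$. If $n<4m$, then $B=B''$, and interpolation with the $L^2$ bound finishes the proof.

If $n=4m$, Young's inequality gives $\|Gf\|_2\lesssim\|f\|_p$ for $1<p\le2$. Apply (10) with $t=0$ and $h=\varphi_\Lambda\Theta Gf$ to get $\|B'\|_{p\to p}\lesssim\Lambda^{1/2}$. In particular, $\|B''\|_{2\to2}\lesssim\Lambda^{1/2}$. Interpolating with $\|B''\|_{1\to1}\lesssim\Lambda$ finishes this case too. ∎

We apply the lemma to the two terms of $T=V-VR^+V$.

**The term $VR^+V$.** Since $\beta/2>N+\frac12$, (4) shows that $M^{-1}$ and its first $N$ derivatives are bounded on $[1,\infty)$. Hence $\|\partial_\lambda^jR^+\|_{L^2_{j+1}\to L^2_{-j-1}}\lesssim\lambda^{1-2m}$ for $j\le N$. Lemma 5 gives
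$$\|\Omega[\varphi_\Lambda VR^+V]\|_{p\to p}\lesssim\Lambda^{n/2+2-4m-\epsilon}\le\Lambda^{-\epsilon}.$$

**The term $V$.** Split $V$ over unit cubes $I$, translate each piece to the origin, and apply Lemma 5. Since $\sum_I\sup_I|V|<\infty$, both conclusions of the lemma hold for $\Theta=V$. If $n\le4m-2$, the $L^p$ bound is $O(\Lambda^{-\epsilon})$, and we are done.

**The term $V$ when $n=4m$.** This is the only use of (S). Put
$$\kappa=2m-\frac{n-1}{q_\delta}=\frac{(2m-1)\delta}{n-1-\delta}.$$
We claim that $\Omega[\varphi_\Lambda V]$ has norm $O(\Lambda^\kappa)$ on $L^1$ and on $L^\infty$. Given this, interpolate with the $L^2$ bound $\Lambda^{1-2m}$. With $\vartheta=|1-2/p|$, the resulting exponent is $\vartheta\kappa-(1-\vartheta)(2m-1)$. It is negative exactly when $\delta<(n-1)(1-\vartheta)$, which is the inequality in (S).

To prove the claim, put $\widehat{V_\Lambda}(k)=\chi(|k|/8\Lambda)\widehat V(k)$. The Fourier kernel of $\Omega[\varphi_\Lambda V]$ can be written as
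$$\Lambda^{-2m}a_1\Big(\frac\xi\Lambda,\frac\eta\Lambda\Big)\widehat V(\xi-\eta)+\Lambda^{2-2m}a_2\Big(\frac\xi\Lambda,\frac\eta\Lambda\Big)\frac{\widehat{V_\Lambda}(\xi-\eta)}{|\xi|^2-|\eta|^2-i0}.$$
Here
$$a_1=\frac{\varphi(|\eta|)\big(1-\chi(|\xi-\eta|/8)\big)}{|\xi|^{2m}-|\eta|^{2m}},\qquad a_2=\varphi(|\eta|)\,\chi(|\xi|/18)\,\frac{|\xi|^2-|\eta|^2}{|\xi|^{2m}-|\eta|^{2m}}.$$
The function $a_1$ is smooth, compactly supported in $\eta$, and a symbol of order $-2m$ in $\xi$. The function $a_2$ lies in $C_c^\infty$. So both are Fourier transforms of $L^1(\mathbb R^{2n})$ functions. Multiplying a Fourier kernel by such a function averages the operator over translations on both sides, and costs only a constant. The first term therefore has norm $O(\Lambda^{-2m})$.

It remains to bound the operator $\mathcal Y$ with Fourier kernel $\widehat{V_\Lambda}(\xi-\eta)/(|\xi|^2-|\eta|^2-i0)$. Following Yajima [Y1], write $\xi-\eta=r\omega$ and use
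$$\frac1{r^2+2r\omega\cdot\eta-i0}=\frac ir\int_0^\infty e^{-it(r+2\omega\cdot\eta)}\,dt.$$
For Schwartz $f$ this gives
$$\mathcal Yf(x)=c\int_{S^{n-1}}\int_0^\infty L(t-x\cdot\omega,\omega)f(x-2t\omega)\,dt\,d\omega,\qquad L(t,\omega)=\int_0^\infty e^{-itr}r^{n-2}\widehat{V_\Lambda}(r\omega)\,dr .$$
Shift $t$ by $x\cdot\omega$. The reflection $x\mapsto x-2(x\cdot\omega)\omega$ preserves measure, so $\|\mathcal Y\|_{p\to p}\lesssim\|L\|_{L^1}$ for $1\le p\le\infty$. Since $1<q_\delta\le2$, the Hölder and Hausdorff–Young inequalities give
$$\|L\|_{L^1}\lesssim\int_{S^{n-1}}\big\|r_+^{n-2}\widehat{V_\Lambda}(r\omega)\big\|_{W^{1,q_\delta}(\mathbb R)}\,d\omega\lesssim1+\Lambda^{n-2-\frac{n-1}{q_\delta}}\|\widehat V\|_{W^{1,q_\delta}}\lesssim\Lambda^{2m-2+\kappa}.$$
In the middle step we used the boundedness of $\widehat V$ and $\nabla\widehat V$ for $r\le1$, and polar coordinates for $1\le r\le16\Lambda$. This proves the claim and completes the proof of (a) and (b). ∎

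## 6. Unboundedness

We now prove (c). By interpolation with $L^2$, it suffices to exclude $p=n/\alpha$ when $\alpha<n/2$, and every $p\in(2,3)$ when $\alpha=n/2$. Put $p_1=2p$ in the first case and $p_1=p$ in the second.

By (a), $W$ is bounded on $L^{p_1'}$. (If $n=4m$, we are in the second case, and (S) holds with $\delta=1$.) So $W^*$ is bounded on $L^{p_1}$.

**The resonance.** Take $\psi\in\mathcal N_\alpha\setminus\mathcal N_{\alpha+1}$. Then $V\psi\in L^2_{\beta/2}$. The distribution $\psi+G_0V\psi$ is tempered and polyharmonic, hence a polynomial.

Up to the error in Lemma 1, $\psi$ is therefore a finite sum of homogeneous terms of integer degrees at least $-\alpha$. Logarithmic factors occur only in nonnegative degrees. Since $\psi\in\mathcal N_\alpha$, the terms of degree above $-\alpha$ vanish. Since $\psi\notin\mathcal N_{\alpha+1}$, the term of degree $-\alpha$ does not. With $\psi_R=\psi1_{|x|<R}$ and $R\ge2$, it follows that
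$$\psi\in L^{p_1}\setminus L^{n/\alpha},\qquad\|\psi-\psi_R\|_{p_1}\lesssim R^{n/p_1-\alpha}.$$
If $\alpha<n/2$, we also have $\|\psi_R\|_2\lesssim R^{n/2-\alpha}$.

**$W^*$ annihilates $\psi$.** Let $f\in\mathcal D$ and $u=Wf$. Both $u$ and $Hu=WH_0f$ lie in $L^{p_1'}$. So $u$ lies in the Sobolev space $W^{2m,p_1'}$, in which $C_c^\infty$ is dense. Hence $\langle WH_0f,\psi\rangle=\langle Hu,\psi\rangle=0$. Since $H_0\mathcal D=\mathcal D$, we get $W^*\psi=0$. Therefore
$$\|W^*\psi_R\|_{p_1}=\|W^*(\psi-\psi_R)\|_{p_1}\lesssim R^{n/p_1-\alpha}.\tag{11}$$

**$P_{\rm pp}$ has finite rank.** The negative spectrum of $H$ is discrete and bounded below. By Proposition 2 on the ray $\arg\lambda=\pi/2m$, it does not accumulate at $0$.

If $Hu=0$ with $u\in L^2$, then $u+G_0Vu$ is a polynomial, of degree at most $2m$ by Lemma 1. So the Fredholm operator $U+vG_0v$ maps $Uvu$ into a fixed finite-dimensional space. The map $u\mapsto Uvu$ is injective on $\ker H$, since $H_0$ has no eigenvalues. Thus $\ker H$ is finite-dimensional.

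Note also that $\operatorname{Ran}P_{\rm pp}\subset H^{2m}\subset L^p$.

**Conclusion.** Suppose $W$ is bounded on $L^p$. Then
$$\|\psi_R-P_{\rm pp}\psi_R\|_p=\|WW^*\psi_R\|_p\lesssim\|W^*\psi_R\|_p.\tag{12}$$

If $\alpha=n/2$, the right side tends to $0$ by (11). So $\psi$ lies in the $L^p$ closure of the finite-dimensional space $\operatorname{Ran}P_{\rm pp}$. Hence $\psi\in L^2=L^{n/\alpha}$, a contradiction.

If $\alpha<n/2$, apply Hölder's inequality between (11) and $\|W^*\psi_R\|_2\lesssim R^{n/2-\alpha}$. This gives $\|W^*\psi_R\|_p\lesssim R^{n/p-\alpha}=1$. By (12), $P_{\rm pp}\psi_R$ is bounded in $L^p$ on each fixed ball. On a large enough ball, the $L^p$ norm is a norm on the finite-dimensional space $\operatorname{Ran}P_{\rm pp}$. So $P_{\rm pp}\psi_R$ is bounded in $L^p(\mathbb R^n)$, and by (12) so is $\psi_R$. Hence $\psi\in L^p=L^{n/\alpha}$, again a contradiction.

This completes the proof of the Theorem. ∎

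## Appendix. The smallness of $\delta$ must depend on $p$

This appendix is not used in the proof. The test potentials are of the type used in [GV, EGG2].

**Proposition 6.** *Let $n=4m$, $\ 0<\delta\le1$ and $n/\kappa<p<\infty$, with $\kappa$ as in Section 5. There is a bounded, compactly supported real $V$ with $\widehat V\in L^{q_\delta}$ such that zero is regular, $H$ has no positive eigenvalues, and $W$ is unbounded on $L^p$.*

By compact support, such a $V$ satisfies $\mathcal F(\langle x\rangle^sV)\in L^{q_\delta}$ for every $s$.

*Proof.* Let $\mathcal B$ be the Banach space of real radial $V$ supported in $1\le|x|\le2$, with norm $\|V\|_\infty+\|\widehat V\|_{q_\delta}$. For small $V\in\mathcal B$, (2) and (4) give $\|vR_0^+(\lambda)v\|<1$ for all $\lambda\ge0$, where $R_0^+(0)=G_0$. An eigenfunction of positive energy, or an element of $\mathcal N_{n-2m}$, solves $\psi=-R_0^+V\psi$ and therefore vanishes.

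Suppose $W$ is bounded on $L^p$ for all these $V$. Sections 4 and 5 bound every part of $W$ except $\Omega[(1-\chi)V]$ without using (S). So that part is bounded too. By linearity and the closed graph theorem, its norm is $O(\|V\|_{\mathcal B})$. Subtracting its complex conjugate gives the same bound for
$$\Sigma=\int_0^\infty\lambda^{2m-1}(1-\chi)\,(R_0^+-R_0^-)V(R_0^+-R_0^-)\,d\lambda .$$
Let $j(|x|)$ be the Fourier transform of surface measure on $S^{n-1}$. For radial $f$ and $h$,
$$\langle\Sigma f,h\rangle=c\int_0^\infty(1-\chi)\lambda^{2n-2m-1}\hat f(\lambda)\overline{\hat h(\lambda)}\int V(z)j(\lambda|z|)^2\,dz\,d\lambda .$$

Fix a real nonzero $\zeta\in C_c^\infty(1,2)$. For large $\mu$, take
$$V=\cos(2\mu|x|)\zeta(|x|),\qquad f=e^{i\mu|x|}\zeta(|x|/2),\qquad\hat h=\varphi(|\xi|/\mu).$$
We use the Bessel asymptotics $j(r)=r^{-(n-1)/2}\sum_\pm e^{\pm ir}(c_\pm+O(1/r))$, where $c_\pm=ce^{\mp i(n-1)\pi/4}$ and the errors satisfy symbol bounds. They give $|\widehat V(\xi)|\lesssim_L\mu^{-(n-1)/2}\langle|\xi|-2\mu\rangle^{-L}$. Hence $\|V\|_{\mathcal B}\lesssim\mu^{1/2-\kappa}$. Also $\|f\|_p\lesssim1$ and $\|h\|_{p'}\lesssim\mu^{n/p}$.

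For $\lambda=\mu+u\in[\mu/2,2\mu]$, the same asymptotics give
$$\lambda^{\frac{n-1}2}\hat f(\lambda)=c_1\int e^{-iur}r^{\frac{n-1}2}\zeta(r/2)\,dr+O(\mu^{-1}\langle u\rangle^{-2}),$$
$$\lambda^{n-1}\int V(z)j(\lambda|z|)^2\,dz=c_2\int\zeta(r)\sin(2ur)\,dr+O(\mu^{-1}),$$
with $c_1c_2\ne0$. By Fourier inversion, the integral over $u\in\mathbb R$ of the product of the two main terms is a nonzero multiple of $\int r^{(n-1)/2}\zeta(r)^2\,dr$. Therefore
$$\mu^{1/2}=\mu^{2n-2m-1-\frac32(n-1)}\lesssim|\langle\Sigma f,h\rangle|\lesssim\mu^{1/2-\kappa+n/p}.$$
This fails for large $\mu$, because $n/p<\kappa$. ∎
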